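\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}{Construction}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\ord}{\operatorname{ord}}

\title{The shortest minimal codes of dimension four\\ over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every prime $p\geq5$, the shortest minimal linear code of dimension $4$ over $\F_p$ has length exactly $4p+2$. Equivalently, this is the size of the smallest cutting (or strong) blocking set in $PG(3,p)$. The known bounds differed by a term linear in $p$. For the lower bound, we attach a family of ternary cubics to a hypothetical smaller set, show that all of them split into linear factors, and study how these factors vary. The matching construction works over every finite field.
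\end{abstract}

\section{Introduction}

A linear code is \emph{minimal} if the support of a nonzero codeword contains the support of another codeword only when the latter is a multiple of the former. These codes owe much of their interest to Massey's work on secret sharing \cite{Massey}. Alfarano, Borello and Neri \cite{ABN} and, independently, Tang, Qiu, Liao and Zhou \cite{TQLZ} showed that they correspond to \emph{cutting blocking sets}, that is, to point sets meeting every hyperplane of a projective space in a spanning set.

Let $m(k,q)$ be the least length of a minimal code of dimension $k$ over $\F_q$. The first open problem of \cite{ABN} asks for a sharp lower bound on this length. The order of magnitude is now understood. Alfarano, Borello, Neri and Ravagnani \cite{ABNR} proved that
\begin{equation}\label{eq:general}
m(k,q)\geq(k-1)(q+1),
\end{equation}
and this was strengthened in \cite{BDGP} for $k$ large with respect to $q$. Random lines give codes of length about $2k(q+1)$ \cite{HN}, and expander graphs give explicit codes of length $O(kq)$ \cite{ABDN}.

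Sharp results are much rarer. In dimension $3$, cutting blocking sets are double blocking sets, and Ball and Blokhuis \cite{BB} obtained $m(3,q)=2q+2\sqrt q+2$ for squares $q>4$. For a large prime $p$, even the leading term of $m(3,p)$ is unknown: it lies between $5p/2$ and $3p$.

In dimension $4$, a construction of length $5q-1$ appears in \cite{ABN}, and four suitable lines give $m(4,q)\leq4q+4$ \cite{DGMP,FS}. When $q=r^3$, Bartoli, Cossidente, Marino and Pavese \cite{BCMP} found an example of size $3(r+1)(r^2+1)$, so that \eqref{eq:general} is asymptotically sharp for cubes. A lower bound close to $4q$ must therefore use the arithmetic of the field. The standard tool for prime fields is the method of lacunary polynomials of Blokhuis \cite{Blo} and Ball \cite{Ball}, which gains about $p/2$ over \eqref{eq:general}. Here we close the gap completely.

\begin{theorem}\label{thm:main}
For every prime $p\geq5$ we have $m(4,p)=4p+2$. Moreover, $m(4,q)\leq4q+2$ for every prime power $q$.
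\end{theorem}

The formula also agrees with the computed value $m(4,3)=14$ \cite{BDGP}, whereas $m(4,2)=9$ \cite{ABN}. To our knowledge, $m(k,q)$ had not been determined for infinitely many $q$ in any dimension $k\geq4$, nor for infinitely many primes in any dimension $k\geq3$.

The proof starts, as in \cite{Blo,Ball,Bruen92}, from the product $F$ of the linear forms defined by the points of the set. For a set of $4p+1$ points we write $F(x)=G(x,x^p)$, where $G(x,\cdot)$ is a cubic form in three variables. The main new step is to show that this cubic is a product of linear forms for \emph{every} $x$ over the algebraic closure. Its factors define fields of planes with many invariant planes. Counting invariant hypersurfaces by means of a determinant is a familiar idea in the theory of foliations, see \cite{Pereira}. Here it shows that one factor is integrable and has a degenerate second fundamental form. A version in characteristic $p$ of the classical fact that such surfaces are ruled then produces a line contained in the set, which is impossible.

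Section~\ref{sec:prelim} collects the necessary background. In Section~\ref{sec:cubic} we construct the form $G$ and prove that it splits. The lower bound is completed in Section~\ref{sec:bound}, and the matching codes are given in Section~\ref{sec:construction}. Section~\ref{sec:conclusion} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Minimal codes and blocking sets}

A set $\M\subseteq PG(k-1,q)$ is a \emph{cutting blocking set} if $\langle\M\cap\pi\rangle=\pi$ for every hyperplane $\pi$. A non-degenerate code is minimal if and only if the columns of a generator matrix form such a set \cite{ABN,TQLZ}. Hence $m(k,q)$ is the least size of a cutting blocking set in $PG(k-1,q)$.

We use two known results. The first is the geometric form of the bound on the minimum distance conjectured in \cite{ABN}.

\begin{theorem}[\cite{ABNR}]\label{thm:distance}
A cutting blocking set in $PG(k-1,q)$ has at least $(k-1)(q-1)+1$ points outside each hyperplane.
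\end{theorem}

\begin{theorem}[\cite{Bruen71}]\label{thm:bruen}
A set of fewer than $q+\sqrt q+1$ points meeting every line of $PG(2,q)$ contains a line.
\end{theorem}

\subsection{Polynomials and ternary cubics}

From now on, $p\geq5$ is a prime and $\F$ is an algebraic closure of $\F_p$. The word \emph{rational}, applied to a point, line or plane, means defined over $\F_p$. For a vector $x=(x_i)$ we write $x^p=(x_i^p)$, and $(x^p)$ also denotes the ideal generated by these powers.

Let $x,y,z$ be vectors of variables, and put $D=\sum_ix_i\,\partial/\partial y_i$. If a polynomial $G$ has degree less than $p$ in $y$, then $G(x,y+\lambda x)=\sum_i\lambda^iD^iG/i!$. We recall two standard facts.
\begin{itemize}
\item[(F1)] A polynomial over $\F$ which is unchanged by the substitutions $y\mapsto y+\lambda x$, $z\mapsto z+\lambda x$ and $z\mapsto z+\lambda y$ is a polynomial in the coordinates of $x$, $x\wedge y$ and $x\wedge y\wedge z$ \cite{DEP}.
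\item[(F2)] The operator $D$ is injective on the forms of bidegree $(1,3)$ in $(x,y)$. The space of forms of bidegree $(2,2)$ is the direct sum of the image and the kernel of $D$.
\end{itemize}
The second fact holds because the forms of total degree $4<p$ are a semisimple $SL_2$-module, with raising operator $D$.

We write $\Hess g$ for the Hessian determinant of a ternary cubic $g$, and we put $\disc(aX^2+bXY+cY^2)=b^2-4ac$.

\begin{lemma}\label{lem:hessian}
Let $g(X,Y,Z)$ be a cubic form over an algebraically closed field of characteristic $p$.
\begin{enumerate}
\item If $g=ZQ$, then $\Hess g-cg$ is a multiple of $Z^3$, where $c=2\disc Q(X,Y,0)$.
\item If $g=L_1L_2L_3$ with $L_i$ linear, then $\Hess g=cg$ with $c=2\det(L_1,L_2,L_3)^2$. This is also the constant of part~1 for each of the three factors, computed in a basis of determinant $1$.
\item Let $C\neq0$ and $g(\theta)\neq0$. If the derivative of $\Hess g-Cg$ in the direction $\theta$ is zero, then $g$ is a product of three independent linear forms.
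\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q_0,R_0$ be forms of degrees $2,3$ in $X,Y$, with Hessian matrices $M,R$. For $g=aZ^3+ZQ_0+R_0$, expanding the determinant gives
\begin{equation}\label{eq:hessian}
\Hess g=6a\det M\cdot Z^3+6a\operatorname{tr}(\operatorname{adj}(M)R)\,Z^2+(6a\det R-2Q_0\det M)\,Z+R_1,
\end{equation}
where $R_1$ does not involve $Z$ and vanishes if $R_0=0$.

In part~1 we may assume, by density, that $Q(X,Y,0)$ is non-degenerate. Adding multiples of $Z$ to $X$ and $Y$, we reduce to $R_0=0$, and \eqref{eq:hessian} gives the claim. Part~2 follows from the case $g=XYZ$.

In part~3, a linear substitution only multiplies $C$ by a nonzero constant. So let $\theta=(0,0,1)$ and let $g$ be as above with $a=1$. The coefficient of $Z^3$ gives $C=6\det M$. Thus $Q_0$ is non-degenerate, and we may take $Q_0=-3XY$. The coefficient of $Z^2$ gives $R_0=\alpha X^3+\beta Y^3$, and that of $Z$ gives $\alpha\beta=1$. After rescaling, $g=X^3+Y^3+Z^3-3XYZ$, which splits as required.
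\end{proof}

Let $c_1,\dots,c_n$ be forms of the same degree on distinct planes $H_1,\dots,H_n$ of $\mathbb P^3(\F)$. For a line $X$, let $\mathcal O_X$ be the localization of $\F[x_0,\dots,x_3]$ at the ideal of $X$. The forms are \emph{compatible along $X$} if some element of $\mathcal O_X$ restricts to $c_i$ on every $H_i\supset X$. If only two of the planes contain $X$, this just means that the two forms agree on $X$.

\begin{lemma}\label{lem:glue}
If the $c_i$ are compatible along every line, then they are the restrictions of a single form.
\end{lemma}

\begin{proof}
Let $\ell_i$ be an equation of $H_i$, and suppose that a form $C$ restricts to $c_1,\dots,c_j$. Take a line $X\subset H_{j+1}$ and an element $C_X\in\mathcal O_X$ as in the definition. Then $C_X-C$ is divisible in $\mathcal O_X$ by the product of those $\ell_i$, $i\leq j$, which vanish on $X$. As this holds for every $X$, the form $c_{j+1}-C$ on $H_{j+1}$ is divisible by $\ell_1\cdots\ell_j$. We can therefore correct $C$ by a multiple of this product, and conclude by induction.
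\end{proof}

\section{Cutting blocking sets and cubic forms}\label{sec:cubic}

A set containing a cutting blocking set is again cutting. To prove the lower bound it is thus enough to exclude one cardinality. Throughout this section and the next, we assume that
\[
\M\subseteq PG(3,p)\text{ is a cutting blocking set with }|\M|=4p+1.
\]

\begin{lemma}\label{lem:basic}
Every plane contains at most $p+3$ points of $\M$, and some plane contains exactly $3$. Every line contains at most $p-2$ points of $\M$. Finally, $\M$ does not lie on two linearly independent quadrics.
\end{lemma}

\begin{proof}
The bound for planes is Theorem~\ref{thm:distance}. Through a point outside $\M$ there are $p^2+p+1>|\M|$ lines, so some line misses $\M$. The $p+1$ planes through it partition $\M$, hence one of them has only $3$ points.

Suppose that a line $L$ has $p+1-j$ points of $\M$, with $0\leq j\leq2$. There are $3p+j$ other points. If $j=0$, some plane through $L$ has at least $3$ of them, which is too many. If $j\geq1$, some plane $\pi\supset L$ has $\mu>j$ of them, and $\mu\leq j+2<p$. Through a point of $L\setminus\M$ there is then a line of $\pi$ missing $\M$. The other $p$ planes through this line have at least $3$ points each. Hence $|\M|\geq3p+(p+1-j)+\mu>4p+1$, a contradiction.

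If two independent quadrics share a plane, their intersection lies in the union of a plane and a line, and has at most $2p+1$ points of $\M$. Otherwise it is a curve of degree at most $4$. It suffices to check that an irreducible component of degree $e$ has at most $ep$ points of $\M$. For lines and plane curves this follows from the bounds above. For a non-planar curve, the planes through two of its rational points give the bound $2+(e-2)(p+1)\leq ep$.
\end{proof}

We now pass to the dual space. The points of $\M$ become a set $\A$ of $4p+1$ rational planes $H$ of $\mathbb P^3(\F)$, with equations $\ell_H$ over $\F_p$. Put
\[
F=\prod_{H\in\A}\ell_H,
\]
and let $m_b$ be the number of planes of $\A$ through a point $b$. The cutting property says that the planes of $\A$ through a rational point $b$ intersect only in $b$. By Lemma~\ref{lem:basic}, we have $3\leq m_b\leq p+3$ for rational $b$, the value $3$ is attained, and no line lies on more than $p-2$ planes of $\A$.

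\subsection{The cubic form of the set}

\begin{proposition}\label{prop:G}
There is a form $G(x,y)$ of bidegree $(p+1,3)$ such that:
\begin{enumerate}
\item $G(x,x^p)=F(x)$;
\item $G$ vanishes on $H\times H$ for every $H\in\A$;
\item $G(x,y+\lambda x)=G(x,y)$;
\item for a rational point $b$, the cubic $G(b,\cdot)$ is zero if $m_b\geq4$, and is a product of three independent linear forms if $m_b=3$.
\end{enumerate}
\end{proposition}

\begin{proof}
As in \cite{Bruen92}, expand $F=\sum_\mu F_\mu(x)(x^p-x)^\mu$ in multi-index notation, where $F_\mu$ has degree less than $p$ in each variable and $\deg F_\mu+p|\mu|\leq4p+1$. If $|\mu|$ is least with $F_\mu\neq0$, then $F$ vanishes to order exactly $|\mu|$ at some point of $\F_p^4$. So only terms with $|\mu|\geq3$ occur, and
\[
F=\sum_{j\leq p+1}G_j(x,x^p-x),
\]
with $G_j$ of bidegree $(j,3)$. The homogeneous parts of degrees $4p+1$ and $3p+2$ give
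\[
F=G_{p+1}(x,x^p),\qquad (DG_{p+1})(x,x^p)=G_2(x,x^p)\in(x^p)^3.
\]
We use the following observation twice: the monomials $x^\alpha y^\mu$ with $|\mu|=t$ and all $\alpha_i<p$ become, for $y=x^p$, distinct monomials outside $(x^p)^{t+1}$. For $t=2$ it shows that $DG_{p+1}=\sum_ix_i^pE_i'$, with $E'_i$ of bidegree $(2,2)$. By (F2), write $E'_i=D\beta_i+E_i$ with $DE_i=0$, and set
\[
G=G_{p+1}-\sum_ix_i^p\beta_i,\qquad E(x,y,z)=\sum_iz_iE_i(x,y),\qquad R=\sum_iy_i\beta_i .
\]
By (F1), each $E_i$ is a quadratic form in $x\wedge y$. Since $DG=E(x,y,x^p)$ and $D^2G=0$, we obtain
\[
F=G(x,x^p)+R(x,x^p)=G(x,x^p-x)+E(x,x^p,x^p)+R(x,x^p).
\]
Put $x=b+u$ with $b\in\F_p^4$. The terms of degree at most $2$ in $u$ give $E(u,b,b)+R(b+u,b)=0$. The first summand is a quadratic form in $u$ and the second has degree at most $1$, so both vanish. Their degrees in $b$ are less than $p$, hence $R=0$ and $E(x,y,y)=0$. This proves part~1.

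Restrict $x,y,z$ to a plane $H\in\A$, with coordinates over $\F_p$. There $G(x,x^p)=0$, so the observation with $t=3$ gives $G=\sum_ix_i^p\gamma_i$, with $\gamma_i$ of bidegree $(1,3)$. Applying $D$, we find $E=\sum_iz_iD\gamma_i$ on $H$. Thus $D\gamma_i$ lies in both the image and the kernel of $D$, and (F2) gives $\gamma_i=0$. This proves part~2, and also shows that $E$ vanishes on $H\times H\times H$.

For part~3 we need $E=0$. The form $E$ is symmetric in $x,y$, so it vanishes for $z=x$ as well as for $z=y$. By (F1), it is a bilinear form in $x\wedge y\wedge z$ and $x\wedge y$. If $\langle x,y,z\rangle$ has equation $\ell=0$ and $\langle x,y\rangle$ has equations $\ell=a=0$, these two multivectors are proportional to the duals of $\ell$ and $\ell\wedge a$. So $E$ defines quadratic forms $Q_a(\ell)$, depending linearly on $a$, with $Q_\ell(\ell)=0$. All of them vanish on $\M$. By Lemma~\ref{lem:basic}, $Q_a=\lambda(a)Q$ for a linear form $\lambda$ and a quadratic form $Q$. Then $\lambda Q=0$, and therefore $E=0$.

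Finally, $F(b+u)=G(b+u,u^p-u)$ for $b\in\F_p^4$. Hence $-G(b,u)$ is the cubic term of $F$ at $b$, which gives part~4.
\end{proof}

\subsection{Splitting of the cubic form}

For $x\neq0$ we view $G(x,\cdot)$ as a ternary cubic on $\F^4/\langle x\rangle$, with the volume form $\det(x,\cdot,\cdot,\cdot)$. Its Hessian, computed in a basis of volume $1$, is a form $\Hess G$ of bidegree $(3p+1,3)$.

If $x\in H\in\A$, then $\ell_H(y)$ divides $G(x,y)$. Let $c_H(x)$ be the constant given by part~1 of Lemma~\ref{lem:hessian} for this factor. It is a regular function of $x\neq0$, quadratic in the coefficients of $G(x,\cdot)$ and homogeneous of degree $2(p+1)-2$. Thus $c_H$ is a form of degree $2p$ on $H$, and
\begin{equation}\label{eq:cH}
\Hess G(x,y)-c_H(x)G(x,y)\in\F\cdot\ell_H(y)^3\qquad(x\in H).
\end{equation}
By part~2 of the same lemma, any two forms $c_H,c_{H'}$ agree on $H\cap H'$. We are going to prove that these forms are compatible along every line.

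Let $X$ be a line lying on $r\geq3$ planes of $\A$. Choose rational coordinates $x=(u,v,w)$, with $w=(w_0,w_1)$, in which $X$ is $u=v=0$. Let $f(u,v)$ be the product of the equations of the $r$ planes. By Proposition~\ref{prop:G}, there is a polynomial $S$ with
\[
G\big((u,v,w),(\lambda u,\lambda v,w')\big)=f(u,v)\,S(u,v,w;\lambda,w').
\]
Define $h_X(w)=S(0,0,w;1,0)$. This is a form of degree $p+4-r$ on $X$.

\begin{lemma}\label{lem:local}
The form $h_X$ vanishes at the $p+1$ rational points of $X$. In particular, $h_X=0$ if $r\geq4$. Whenever $h_X=0$, the forms $c_H$ are compatible along $X$.
\end{lemma}

\begin{proof}
Let $b\in X$ be rational. By the cutting property, some $H'\in\A$ contains $b$ but not $X$. Choose a linear map $T$ such that $y=(u,v,T(u,v))\in H'$ for all $u,v$. Then $G(b+y,y)=0$, so $S(b+y;1,T(u,v))=0$. Setting $u=v=0$ gives $h_X(b)=0$.

Now assume $h_X=0$, and let $\mathfrak m=(u,v)$. Put $g(U,V,W)=G(x,(U,V,0,W))$. Let $g_U,g_V$ be its partial derivatives evaluated at $(\lambda u,\lambda v,W)$, and let $\sigma=\partial S/\partial\lambda$, evaluated at $w'=(0,W)$. These are quadratic forms in $(\lambda,W)$ over $\F[x]$, and $ug_U+vg_V=f\sigma$. Write $f=uf_1+vf_2$, with $f_1,f_2$ forms of degree $r-1$. Then there is a quadratic form $\gamma$ over $\F[x]$ such that
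\[
g_U=f_1\sigma+v\gamma,\qquad g_V=f_2\sigma-u\gamma .
\]
On a plane $H\supset X$ of $\A$ write $(u,v)=\tau(u_H,v_H)$, with $u_H,v_H$ constant. Since $f$ vanishes there, $(f_1,f_2)=\kappa_H(v,-u)$, where $\kappa_H$ is a constant multiple of $\tau^{r-2}$. Moreover, $g=(v_HU-u_HV)Q$ on $H$, and the displayed identities give $Q(\lambda u,\lambda v,W)=\tau(\gamma+\kappa_H\sigma)$. Taking discriminants and cancelling $\tau^2$, we obtain
\[
\tfrac12w_0^2\,c_H=\disc(\gamma+\kappa_H\sigma)
=\disc\gamma+\kappa_H(2\gamma_1\sigma_1-4\gamma_0\sigma_2-4\gamma_2\sigma_0)+\kappa_H^2\disc\sigma,
\]
where the subscript $i$ denotes the coefficient of $\lambda^iW^{2-i}$, and the factor $w_0^2$ accounts for the volume of the basis.

By Lagrange interpolation, any family of constant multiples of $\tau^j$, one on each of the $r$ planes, comes from a form in $u,v$ as soon as $j\geq r-1$. This applies to $\kappa_H^2$, $u\kappa_H$ and $v\kappa_H$. It remains to see that the coefficient of $\kappa_H$ above lies in $\mathfrak m$. First, $\sigma_2\equiv3h_X=0\pmod{\mathfrak m}$. Next, for $x\in X$ the cubic $g$ is divisible by $f(U,V)$, so it does not involve $W$. It follows that the coefficients of $\lambda W$ and $\lambda^2$ in $g_U$ lie in $\mathfrak m^2$. As $f_1\in\mathfrak m^2$, we get $\gamma_1,\gamma_2\in\mathfrak m$.
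\end{proof}

For $r=3$ the degree of $h_X$ is $p+1$, and a further argument is needed.

\begin{lemma}\label{lem:triple}
The forms $c_H$ are compatible along every line $X$ lying on exactly three planes $H_1,H_2,H_3$ of $\A$.
\end{lemma}

\begin{proof}
We may assume that $h_X\neq0$, in which case we call $X$ \emph{special}. We have $G(x,y)=h_X(x)f(y)$ for $x\in X$, and the rational points $b\in X$ are simple zeros of $h_X$. Also,
\begin{equation}\label{eq:count}
\sum_{b}(m_b-6)=(4p-2)-3(p+1)=p-5,
\end{equation}
where the sum is over these points.

\emph{Step 1: the planes through $b$.} As $G(b,\cdot)=0$, we can write $G(b+u,y)=a(y)\cdot u+O(u^2)$. Here $a\neq0$ is a covector on $\F^4/\langle b\rangle$ whose entries are cubic forms on the same space. The planes of $\A$ through $b$ become lines in the associated projective plane. On each such line, $a$ is a multiple of the equation of the line. In particular, $a$ vanishes where two of the lines meet.

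Let $L_1,L_2,L_3$ correspond to $H_1,H_2,H_3$, and let $e$ be their common point. On $L_i$ we have $a=a_i\ell_{H_i}$, where $a_i$ is a binary cubic vanishing at $e$. Suppose that $m_b\geq6$, and consider the other $m_b-3$ lines, none of which contains $e$.

The $a_i$ are not all zero. Otherwise $a$ would be $f$ times a constant covector, proportional to the equation of each of the other lines. So, after renumbering, one of the following holds.
\begin{itemize}
\item[(A)] $a_1\neq0$ and $a_2=0$. Then $a/\ell_{H_2}$ is a multiple of $\ell_{H_1}$ on $L_1$ and of $\ell_{H_3}$ on $L_3$, so it vanishes at $e$. Hence $a_1$ has a double zero at $e$, and the other lines all meet $L_1$ in the same point. Thus $H_1$ contains a line $X'\ni b$ lying on exactly $m_b-2$ planes of $\A$. In particular, $m_b\leq p$.
\item[(B)] No $a_i$ is zero. Then the other lines meet each $L_i$ in at most two points. In suitable coordinates, a line missing $e$ meets $L_1,L_2,L_3$ at parameters $t_1,t_2,t_1+t_2$. Since $p\neq2$, two values of $t_1$ and two of $t_2$ give at least three sums. Hence $m_b=6$.
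\end{itemize}

\emph{Step 2: the case $p\geq7$.} Let $C'$ be a form restricting to $c_{H_1}$ and $c_{H_2}$, and let $\tau$ be an equation of $X$ in $H_3$. The form $c_{H_3}-C'$ on $H_3$ is divisible by $\tau$. Let $o$ be the restriction of the quotient to $X$. It has degree $2p-1$. It does not depend on $C'$, which is unique modulo $\ell_{H_1}\ell_{H_2}$. If $o=0$, we can correct $C'$ by a multiple of this product and obtain compatibility along $X$.

At a rational point $b\in X$ the three forms $c_{H_i}$ vanish to order at least $2$, because $G(b,\cdot)=0$. The same is then true of $C'$, and so $o(b)=0$.

Suppose that $m_b\geq7$, so that (A) holds. Consider the planes of $\A$ through $b$ other than $H_3$. The only line on more than two of them is $X'$. By Lemmas~\ref{lem:local} and~\ref{lem:glue}, we may choose $C'$ restricting to $c_H$ on all these planes. Then $c_{H_3}-C'$ vanishes on $m_b-3$ distinct lines through $b$ besides $X$. Hence $o$ has a zero of order at least $m_b-3$ at $b$. Renumbering the $H_i$ only changes $o$ by a nonzero constant, since $o$ is the obstruction to extending the three forms simultaneously.

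Each such point contributes at most $p-6$ to \eqref{eq:count}, so there are at least two of them. Counted with multiplicity, the number of zeros of $o$ is at least
\[
p+1+\sum_{m_b\geq7}(m_b-4)\geq(p+1)+(p-5)+4=2p .
\]
Therefore $o=0$.

\emph{Step 3: the case $p=5$.} We show that there are no special lines. No line lies on four planes of $\A$, so (A) is impossible. By \eqref{eq:count}, every rational $b\in X$ has $m_b=6$ and satisfies (B). On each $L_i$ exactly two of the three other lines meet. So the six lines are the sides of a complete quadrangle. Each vertex $e'$ corresponds to a special line. Indeed, otherwise $G(x,\cdot)=0$ along that line, so $a(y)\cdot e'=0$ for all $y$, and $a_i=0$ whenever $e'\notin L_i$.

In $PG(3,5)$, this says that every plane through a special $3$-secant meets $\M$ in the six vertices of a complete quadrilateral, whose four sides are special. Take a point $P\in\M$ on a special $3$-secant. Looking at the six planes through that line, we see that $P$ lies on exactly seven $3$-secants, all of them special, and on some $2$-secant $PP'$. The plane spanned by $P'$ and any of these $3$-secants contains exactly two of them. This splits seven lines into pairs, a contradiction.
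\end{proof}

We can now prove the main result of this section. Let $K=\F(x_0,\dots,x_3)$.

\begin{theorem}\label{thm:split}
Over an algebraic closure of $K$, we have $G=F\omega_1\omega_2\omega_3$, where the $\omega_j$ are independent linear forms in $y$ with $\omega_j(x)=0$ and $\omega_j(x^p)=1$. Moreover, $\Hess G=CG$ for a nonzero form $C(x)$ of degree $2p$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:glue}, \ref{lem:local} and~\ref{lem:triple}, some form $C$ of degree $2p$ restricts to $c_H$ on every $H\in\A$. It is nonzero at a rational point $b$ with $m_b=3$. Consider
\[
N=\sum_ix_i^p\frac{\partial}{\partial y_i}\big(\Hess G-CG\big),
\]
a form of bidegree $(4p+1,2)$. For $x\in H$, equation \eqref{eq:cH} shows that $N(x,y)$ is a multiple of $\ell_H(x^p)=\ell_H(x)^p=0$. Hence $F$ divides $N$ and, comparing degrees, $N=F(x)Q(y)$. Since $Q(y+\lambda x)=Q(y)$ for all $x$, the quadratic form $Q$ is zero.

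As $G(x,x^p)=F\neq0$, part~3 of Lemma~\ref{lem:hessian} applies with $\theta=x^p$ and gives the factorization. By part~2, $\Hess G=cG$ for some $c$, and $N=0$ forces $c=C$.
\end{proof}

\section{The lower bound on the length}\label{sec:bound}

The coefficients of the $\omega_j$ are roots of cubic polynomials over $K$. They generate a Galois extension $L/K$, whose group permutes the three forms faithfully and so has order prime to $p$. The partial derivatives extend uniquely to $L$. For $v\in L^4$ we put $\partial_v=\sum_iv_i\,\partial/\partial x_i$, acting on coefficients. Since $\omega_j$ is homogeneous of degree $-p$, we have $\partial_x\omega_j=0$.

\subsection{The second fundamental form}

Let $A$ be a nonzero multiple of some $\omega_j$. On $\ker A\subset L^4$ define the bilinear form
\[
B_A(v,w)=(\partial_vA)(w).
\]
We have $B_{\lambda A}=\lambda B_A$ for $\lambda\in L^*$, and $x$ lies in the left and in the right kernel of $B_A$. Choose $v,w$ with $\det(x,v,w,\cdot)=A$, and set
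\[
\varphi_1(A)=B_A(v,w)-B_A(w,v),\qquad
\varphi_2(A)=B_A(v,v)B_A(w,w)-B_A(v,w)B_A(w,v).
\]
These do not depend on the choice of $v,w$. For $i=1,2$ we have $\varphi_i(\lambda A)=\lambda^{2i}\varphi_i(A)$. If $A$ is homogeneous of degree $d$, then $\varphi_i(A)$ has degree $i(2d-2)$.

In an affine chart with coordinates $z_1,z_2,z_3$, the form $A$ is a differential $1$-form. If $A=dz_1+b_2\,dz_2+b_3\,dz_3$, then the matrix of $B_A$, in the basis $e_i-b_ie_1$, is
\begin{equation}\label{eq:B}
\Big(\frac{\partial b_j}{\partial z_i}-b_i\frac{\partial b_j}{\partial z_1}\Big)_{i,j=2,3}.
\end{equation}

Either one of the $\omega_j$ is defined over $K$, or the three forms are conjugate. Let $\omega$ be a factor defined over $K$ in the first case, and any factor in the second. We number the factors so that $\omega=\omega_1$.

\begin{proposition}\label{prop:degenerate}
We have $\varphi_1(\omega)=\varphi_2(\omega)=0$. In other words, $B_\omega$ is symmetric, and its radical contains a vector independent of $x$.
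\end{proposition}

\begin{proof}
Suppose first that $\omega$ is defined over $K$. Let $A$ be a multiple of $\omega$ with coprime polynomial coefficients, of degree $d$. By Gauss's lemma, $G=AG'$ with $G'$ a polynomial, so $d\leq p+1$. The form $F_1=A(x^p)$ divides $F$ and has degree $d+p$. If $\ell_H$ divides $F_1$, then one of $A,G'$ vanishes on $H\times H$. It cannot be $G'$, since $F$ is squarefree. Hence
\begin{equation}\label{eq:invariant}
A\text{ is a nonzero multiple of }\ell_H\text{ at a general point of }H,\quad\text{for each }\ell_H\mid F_1 .
\end{equation}
Taking $z_1=\ell_H$, we see that $b_2,b_3$ and the matrix \eqref{eq:B} vanish on $H$. So the polynomial $\varphi_i(A)$ is divisible by $F_1^i$. Its degree is $i(2d-2)<i(d+p)$, hence it is zero.

Suppose now that the three factors are conjugate. The functions
\[
\Phi_i=F^{2i}\varphi_i(\omega_1)\varphi_i(\omega_2)\varphi_i(\omega_3)\qquad(i=1,2)
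\]
lie in $K$ and are homogeneous of degree $i(2p-4)$. We claim that $C^i\Phi_i$ is a polynomial divisible by $F^i$. Its degree is $i(4p-4)<i(4p+1)$, so the claim gives $\Phi_i=0$, and the proposition follows by conjugation.

Fix a prime divisor of $\mathbb P^3$, with equation $r$ in an affine chart, and normalize orders by $\ord r=1$. We work with local parameters $r,s_1,s_2$ at a general point of the divisor. By Gauss's lemma, $G$ is a unit times $r^mA_1A_2A_3$, where $m\geq0$ and each $A_j$ is a multiple of $\omega_j$ with integral coefficients, one of which equals $1$. Up to units,
\[
\Phi_i=r^{2im}\prod_j\varphi_i(A_j),\qquad C=r^{2m}\det(A_1,A_2,A_3)^2 .
\]
The ramification is tame. So the forms in an inertia orbit of length $e$ can be taken to be the conjugates of one form with coefficients in $\F[[r^{1/e},s_1,s_2]]$. Let $\delta\in\{0,1,2\}$ be the sum of $e-1$ over the orbits.

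An orbit of length $2$ has the shape $a\pm r^{1/2}a'$. An orbit of length $3$ has the shape $a+\zeta r^{1/3}a'+\zeta^2r^{2/3}a''$, with $\zeta^3=1$. Here $a,a',a''$ are regular. It follows that $\ord C\geq2m+\delta$.

On the other hand, the matrix \eqref{eq:B} of $A_j$ is the sum of an integral matrix and $r^{1/e-1}$ times an integral matrix of rank at most $1$. The latter comes from differentiating $r^{1/e}$. Hence $\ord\varphi_i(A_j)\geq1/e-1$, and $\ord\Phi_i\geq2im-\delta$. This shows that $C^i\Phi_i$ is a polynomial.

It remains to prove that $\ord(C^i\Phi_i)\geq i$ when $r=z_1=\ell_H$, with $H\in\A$. This is clear if $m\geq1$. If $m=0$, then $\ell_H(y)$ divides $G$ on $H$. So some $A_j$ equals $dz_1+b_2\,dz_2+b_3\,dz_3$, with $b_2,b_3$ divisible by $r^{1/e}$. There are three possibilities for the length $e$ of its orbit.
\begin{itemize}
\item If $e=1$, the matrix \eqref{eq:B} is divisible by $r$. Thus $\ord\Phi_i\geq i-\delta$, while $\ord C\geq\delta$.
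\item If $e=2$, the matrix \eqref{eq:B} is integral, and the third form is unramified. Thus $\ord\Phi_i\geq0$, while $\ord C\geq1$.
\item If $e=3$, the matrix \eqref{eq:B} is integral up to a summand of rank at most $1$ and order at least $-1/3$. Thus $\ord\Phi_i\geq-1$, while $\ord C\geq2$.
\end{itemize}
In each case the claim holds.
\end{proof}

\subsection{A common point of the planes}

In characteristic zero, Proposition~\ref{prop:degenerate} would make $\omega$ constant along a line through $x$. We prove a substitute for this statement. It is here that we use in an essential way that the order of the field equals its characteristic.

\begin{proposition}\label{prop:point}
There is a rational point $b$ such that $\omega(b)=0$ in $L$.
\end{proposition}

\begin{proof}
Let $\mathcal R\subseteq\ker\omega$ be the radical of $B_\omega$. A vector $w\in\ker\omega$ lies in $\mathcal R$ if and only if $\partial_w\omega$ is a multiple of $\omega$. As $(\partial_w\omega)(x^p)=\partial_w1=0$, this is equivalent to $\partial_w\omega=0$. Choose $v\in\mathcal R$ independent of $x$. Adding a multiple of $x$ to $v$, we may assume that $F(v)\neq0$.

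Since $L/K$ is separable, the substitution $x\mapsto x+sv$ extends to a homomorphism $L\to L[[s]]$, $f\mapsto f^*$, which is the identity modulo $s$. It satisfies $df^*/ds=\sum_iv_i(\partial f/\partial x_i)^*$.

\emph{Step 1: $\omega^*\equiv\omega\pmod{s^p}$.} We first show that $\partial_ww'\in\mathcal R$ for $w,w'\in\mathcal R$. By the symmetry of $B_\omega$, the functional $u\mapsto(\partial_u\omega)(w')$ is a multiple of $\omega$. Also, $(\partial_u\omega)(x)=-\omega(u)$ and $\partial_wx=w$. So we may add a multiple of $x$ to $w'$ and assume that $(\partial_u\omega)(w')=0$ for all $u$. For a constant vector $u$, differentiating this identity along $w$ gives
\[
(\partial_u\omega)(\partial_ww')=-(\partial_w\partial_u\omega)(w')=(\partial_{\partial_uw}\,\omega)(w')=0,
\]
where we used $\partial_u(\partial_w\omega)=0$. Moreover, $\omega(\partial_ww')=-(\partial_w\omega)(w')=0$. Hence $\partial_ww'\in\mathcal R$.

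By induction on $j\geq1$, the tensor of $j$-th partial derivatives of $\omega$ vanishes on $\mathcal R^j$. So every derivative of $\omega^*$ of positive order vanishes at $s=0$. As $j!\neq0$ for $j<p$, the congruence follows.

\emph{Step 2: $d\omega^*/ds=0$.} Complete $x,v$ to a basis $x,v,w$ of $\ker\omega$. If $\omega^*$ vanishes on $v$ and $w$, then it is a multiple of $\omega$. In that case $\omega^*=\omega/\omega(x^p+s^pv^p)$, and we are done.

Otherwise, consider
\[
G(x+sv,\alpha v+\beta w)=F^*\prod_j\omega_j^*(\alpha v+\beta w).
\]
By Step~1, this is divisible by $s^p$. By (F1), $G$ has degree $p-2$ in $x$ and degree $3$ in $x\wedge y$. Hence the coefficient of $\alpha^i\beta^{3-i}$ has degree at most $p+1-i$ in $s$, and it vanishes for $i=2,3$. None of the three factors is zero, so at least two of the forms $\omega_j^*$ vanish on $v$.

In particular, after renumbering, $\omega_2(v)=0$. By independence, $\omega_3(v)\neq0$, and so $\omega_1^*(v)=\omega_2^*(v)=0$. The common kernel of $\omega_1$ and $\omega_2$ is $\langle x,v\rangle$. Therefore the common kernel of $\omega_1^*$ and $\omega_2^*$ is $\langle x^*,v^*\rangle$, and it contains $v$. Thus $d\omega^*/ds$ is a linear combination of $(\partial_x\omega)^*$ and $(\partial_v\omega)^*$, which are both zero.

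\emph{Step 3: a root of multiplicity at least $p$.} Let $\Omega$ be an algebraic closure of $L$. The conjugates of $\omega^*$ over $\Omega(s)$ are among the $\omega_j^*$. By Step~2, their product has coefficients in $\Omega(s^p)$. Clearing denominators, we obtain a primitive form $N_0(y)$ with coefficients in $\Omega[s^p]$. By Gauss's lemma, $G(x+sv,y)=N_0(y)N_1(y)$, where $N_1$ has coefficients in $\Omega[s]$ and degree at most $2$ in $y$. Substituting $y=x^p+s^pv^p$, we find
\[
F(x+sv)=N_0(x^p+s^pv^p)\,N_1(x^p+s^pv^p).
\]
The left-hand side has degree $4p+1$ in $s$, and the last factor has degree at most $3p+1$. So the first factor is a non-constant polynomial in $s^p$, and $F(x+sv)$ has a root $s_0$ of multiplicity at least $p$.

The point $x+s_0v$ thus lies on at least $p$ planes of $\A$. These planes do not share a line, so they meet in a single point $b$, which is rational. Since $\omega(x+s_0v)=0$, we have $\omega(b)=0$.
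\end{proof}

\begin{theorem}\label{thm:lower}
Let $p\geq5$ be a prime. A minimal code of dimension $4$ over $\F_p$ has length at least $4p+2$.
\end{theorem}

\begin{proof}
We derive a contradiction from our standing assumption. Let $b$ be as in Proposition~\ref{prop:point}. If the $\omega_j$ are conjugate, then all of them vanish on both $b$ and $x$, contradicting their independence.

So $\omega$ is defined over $K$. Let $A$ and $F_1=A(x^p)$ be as in the proof of Proposition~\ref{prop:degenerate}, and let $\M_1\subseteq\M$ be the set of points corresponding to the factors of $F_1$. Since $A(x)=0$, the form $F_1$ vanishes on $\F_p^4$. Hence $\M_1$ meets every plane of $PG(3,p)$.

By \eqref{eq:invariant} and $A(b)=0$, every factor of $F_1$ vanishes at $b$. So $\M_1$ lies in a plane, and it meets every line of that plane. By Lemma~\ref{lem:basic}, we have $|\M_1|\leq p+3<p+\sqrt p+1$. Theorem~\ref{thm:bruen} now gives a line contained in $\M$, contradicting Lemma~\ref{lem:basic}.
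\end{proof}

\section{Construction of minimal codes of dimension 4}\label{sec:construction}

In this section $q$ is any prime power. We start, as in \cite{DGMP,FS}, from three lines of a regulus, and replace the fourth line by $q-1$ points.

\begin{construction}\label{con}
Identify $PG(3,q)$ with the projective space of $\F_q^2\otimes\F_q^2$, and fix three distinct points $a_1,a_2,a_3\in PG(1,q)$. Let $\M$ consist of:
\begin{itemize}
\item the three lines $a_i\otimes\F_q^2$;
\item the $q-2$ points $a\otimes a$, for $a\in PG(1,q)\setminus\{a_1,a_2,a_3\}$;
\item the point $P=e_1\otimes e_2-e_2\otimes e_1$.
\end{itemize}
\end{construction}

\begin{theorem}\label{thm:upper}
The set $\M$ of Construction~\ref{con} is a cutting blocking set of size $4q+2$.
\end{theorem}

\begin{proof}
A plane $\pi$ is the kernel of a nonzero bilinear form on $\F_q^2$. If the form is non-degenerate, then $\pi$ meets the three lines in points $a_i\otimes b_i$, with $b_1,b_2,b_3$ distinct in $PG(1,q)$. These points are not collinear, so they span $\pi$.

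If the form has rank $1$, then $\pi=a\otimes\F_q^2+\F_q^2\otimes b$ for some $a,b\in PG(1,q)$. The points $a_i\otimes b$ span the line $m=\F_q^2\otimes b$, and we need one point of $\M$ in $\pi\setminus m$. If $a=a_i$ for some $i$, the line $a_i\otimes\F_q^2$ provides one. If not, we take $a\otimes a$ when $a\neq b$, and $P$ when $a=b$. The point $P$ has rank $2$, so it does not lie on $m$.
\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:upper} together prove Theorem~\ref{thm:main}.

\begin{remark}
The plane with $a=b=a_1$ contains $q+4$ points of $\M$, which is the maximum allowed by Theorem~\ref{thm:distance}. Hence Construction~\ref{con} gives a $[4q+2,4,3q-2]_q$ minimal code. For primes $q\geq5$, both its length and its minimum distance are as small as possible.
\end{remark}

Combining Theorem~\ref{thm:main} with \eqref{eq:general} and the examples of \cite{BCMP}, we obtain the extreme values of the leading coefficient in dimension $4$.

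\begin{corollary}
As $q$ ranges over the prime powers,
\[
\liminf_{q\to\infty}\frac{m(4,q)}q=3\qquad\text{and}\qquad\limsup_{q\to\infty}\frac{m(4,q)}q=4 .
\]
\end{corollary}

\section{Conclusions and open problems}\label{sec:conclusion}

We have answered the first problem of \cite{ABN} in dimension $4$ over prime fields. The corollary above shows that a sharp answer cannot depend only on the approximate size of the field. Our argument does not determine $m(k,q)$ in higher dimension, and it gives no new bound as $k\to\infty$. The obstacle is the degree of $G$ in $x$, which would be a larger multiple of $p$. Already the proof that $G$ vanishes on $H\times H$ would then fail.

\medskip
\noindent\textbf{Problem 1.} Determine $m(4,q)$ when $q$ is not prime. Is $m(4,p^2)=4p^2+2$? Which fields, besides those of cubic order, admit cutting blocking sets of size $(3+o(1))q$?

\medskip
\noindent\textbf{Problem 2.} Classify the cutting blocking sets of size $4p+2$ in $PG(3,p)$.

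\medskip
Fancsali and Sziklai \cite{FS} showed that, for large $q$, a cutting blocking set of $PG(k-1,q)$ which is a union of lines needs at least $\lfloor3(k-1)/2\rfloor$ of them. Theorem~\ref{thm:main} suggests that over prime fields no other configuration has a smaller leading term.

\begin{conjecture}
For fixed $k\geq3$ and $p\to\infty$ through the primes,
\[
m(k,p)\geq\big(\lfloor3(k-1)/2\rfloor-o(1)\big)\,p .
\]
\end{conjecture}

We have proved the case $k=4$. The case $k=3$ is the open problem on double blocking sets recalled in the introduction.

\end{document}
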